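\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the existence of minimizers\\ for a liquid drop model with fractional perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Novaga and Onoue proved that the sum of the fractional perimeter and a repulsive potential has a minimizer of every volume, provided that the repulsive kernel lies below the fractional kernel at large distances. We give a short proof of this theorem. It rests on one lemma: every set can be trimmed, at a gain in energy, to a subset covered by a controlled number of balls of fixed radius. The lemma is proved by cutting along a single well-chosen sphere, and it replaces both the concentration-compactness analysis and the De Giorgi iteration. We also recover the existence of generalized minimizers and the convergence of large minimizers to a ball.
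\end{abstract}

\tableofcontents

\section{Introduction}

Given $s\in(0,1)$ and $m>0$, this paper deals with the problem
\begin{equation}\label{problem}
E_{s,g}[m]:=\inf\{\cE_{s,g}(E): E\subset\R^N,\ |E|=m\},\qquad \cE_{s,g}:=P_s+V_g .
\end{equation}
The \emph{fractional perimeter} $P_s$ and the \emph{potential} $V_g$ of a kernel $g\ge0$ are
\[
P_s(E):=\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{N+s}},\qquad
V_g(E):=\int_E\int_E g(x-y)\,dx\,dy .
\]
The first term holds a set together and the second pushes its parts away from each other. With the classical perimeter in place of $P_s$, $N=3$ and $g(x)=|x|^{-1}$, one obtains Gamow's model of the atomic nucleus \cite{Gamow}.

We first recall some results for the classical perimeter. In Gamow's model, minimizers exist for small volumes and fail to exist for large ones, by the work of Kn\"upfer and Muratov \cite{KM} and of Lu and Otto \cite{LO}. Frank and Lieb \cite{FL} studied the compactness of minimizing sequences, and Chodosh and Gianocca \cite{ChG} recently characterized the minimizers. Faster decay of $g$ favors existence. Rigot \cite{Rigot} treated compactly supported kernels, and Pegon \cite{Pegon} treated large volumes for kernels with finite first moment. Existence for all volumes has now been obtained, in suitable regimes, for Yukawa kernels \cite{BDT} and for reflection positive kernels \cite{CDR}. Generalized minimizers, whose components may lie infinitely far apart, were constructed in \cite{KMN,NP}.

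For the fractional perimeter, Novaga and Onoue \cite{NO} showed that \eqref{problem} has a solution for every $m$ if $g(x)\le\beta|x|^{-N-s}$ at infinity with $\beta<1$. Their proof follows the concentration-compactness method \cite{Lions} in the form used in \cite{DNRV,CN}. They partition space into cubes, control the mass in the light cubes by a relative isoperimetric inequality, and extract countably many limit sets. They then show that no mass is lost, that each limit is a minimizer (by subadditivity), that it is bounded (by an integro-differential inequality and an iteration), and that finitely many limits suffice. Finally they place these sets at a large finite distance, where they attract each other. Candau-Tilh \cite{CT} later gave an axiomatic construction of generalized minimizers, also based on a partition into cubes and countably many limits.

Our proof keeps the final placement and avoids the steps that precede it. Before taking any limit, we replace each term $F$ of a minimizing sequence by a subset $E$ minimizing
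\[
P_s(E)+\Lambda|F\setminus E| .
\]
This subset is covered by a bounded number of balls of radius $2$. So there are finitely many bounded pieces from the outset, and ordinary compactness applies to each. A dilation shows that, for an explicit $\Lambda$, the limit has full volume. The only outside results needed for existence are Lebesgue's density theorem and the compactness of $W^{s,1}\hookrightarrow L^1$ on a ball. The same trimming shows at once that all minimizers are bounded. For the smoothness of their boundaries we verify almost minimality and then quote the general regularity theory, as is done in \cite{NO}.

Several ingredients have precedents. The dilation inequality and the volume penalization appear in \cite{NO}. Minimizing among subsets is in the spirit of the shape subsolutions of Bucur \cite{Bucur} and of Bucur and Mazzoleni \cite{BM}. Using density estimates to obtain finitely many bounded pieces, which are then translated, is familiar for the classical perimeter \cite{Rigot,KMN}. The density estimate for $P_s$ is due to Caffarelli, Roquejoffre and Savin \cite[Theorem 4.1]{CRS}; see also \cite[Lemma 3.1]{FFMMM}. Those proofs integrate an inequality in the radius and iterate, while Caputo and Guillen \cite[Proposition 4.1]{CG} compare the integrated inequality with a barrier. We start from the same inequality but use it at only one radius, the first at which the density drops to a given level.

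Section~\ref{sec:main} contains the statements, and Section~\ref{sec:prelim} the two basic lemmas. The main theorem is proved in Section~\ref{sec:exist}. Sections~\ref{sec:gen} and~\ref{sec:large} derive the other two theorems of \cite{NO}, on generalized minimizers and on large volumes.

\section{Main results}\label{sec:main}

All sets are measurable, and $B_r$ is the open ball of radius $r$ centered at $0$. We take $N\ge2$, which is needed only for the regularity result quoted as Theorem~\ref{thm:reg}. Put $k(x):=|x|^{-N-s}$. The kernel $g\in L^1_{\rm loc}(\R^N)$ is always non-negative, and $g=0$ is allowed. We label the further conditions as in \cite{NO}.
\begin{itemize}
\item[(g1)] $g(\lambda x)\le g(x)$ for all $x\ne0$ and $\lambda\ge1$.
\item[(g3)] There are $R_0>0$ and $\beta\in(0,1]$ such that $g(x)\le\beta k(x)$ for $|x|\ge R_0$.
\item[(g4)] $g(x)\to0$ as $|x|\to\infty$.
\item[(g5)] $g\le\gamma k$ for some $\gamma\in(0,1)$, and $g(x)/k(x)\to0$ as $|x|\to\infty$.
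\end{itemize}
Condition (g2) of \cite{NO}, that $g$ is even, will not be used. The endpoint $\beta=1$ in (g3) is excluded in \cite{NO}.

The main theorem is the following.

\begin{theorem}\label{thm:main}
Assume \textup{(g1)} and \textup{(g3)}, and let $m>0$.
\begin{itemize}
\item[\textup{(i)}] Problem \eqref{problem} has a minimizer. If $\beta<1$, every minimizing sequence has a subsequence that converges in $L^1$, after translations, to a minimizer.
\item[\textup{(ii)}] Up to a null set, every minimizer is bounded, and its boundary is of class $C^{1,\alpha}$, for some $\alpha\in(0,1)$, outside a closed set of Hausdorff dimension at most $N-3$.
\end{itemize}
\end{theorem}

If $g$ merely tends to zero, the pieces may have to stay infinitely far apart.

\begin{theorem}\label{thm:gen}
Assume \textup{(g1)} and \textup{(g4)}, and let $m>0$. There are finitely many bounded sets $G^1,\dots,G^J$ of total volume $m$ such that
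\[
\sum_{j=1}^J\cE_{s,g}(G^j)=E_{s,g}[m]=\inf\Big\{\sum_{i=1}^\infty\cE_{s,g}(F^i):\ \sum_{i=1}^\infty|F^i|=m\Big\}.
\]
Each $G^j$ minimizes $\cE_{s,g}$ among sets of volume $|G^j|$.
\end{theorem}

To describe large volumes, assume (g5) and set
\[
g_\lambda(x):=\lambda^{N+s}g(\lambda x),\qquad
\widehat\cE^\lambda_{s,g}(F):=\int_F\int_{F^c}(k-g_\lambda)(x-y)\,dx\,dy .
\]
If $|F|=|B_1|$ and $m=\lambda^N|B_1|$, a change of variables gives $\cE_{s,g}(\lambda F)=\lambda^{N-s}\widehat\cE^\lambda_{s,g}(F)+m\|g\|_{L^1}$. Thus the minimizers of $\widehat\cE^\lambda_{s,g}$ with volume $|B_1|$ are the rescaled solutions of \eqref{problem}.

\begin{theorem}\label{thm:large}
Assume \textup{(g5)}. Let $\lambda_n\to\infty$, and let $F_n$ minimize $\widehat\cE^{\lambda_n}_{s,g}$ among sets of volume $|B_1|$. Then $|(F_n-y_n)\Delta B_1|\to0$ for suitable points $y_n\in\R^N$.
\end{theorem}

\section{Preliminary results}\label{sec:prelim}

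From now on $m>0$ is fixed, and we write
\[
\cE:=\cE_{s,g},\qquad e:=E_{s,g}[m],\qquad \Lambda:=1+\frac{2e}{m},\qquad
L_h(A,A'):=\int_A\int_{A'}h(x-y)\,dx\,dy .
\]
Note that $e<\infty$, because balls have finite energy. If $A$ is the union of disjoint sets $A^1,\dots,A^J$, splitting the integrals gives
\begin{equation}\label{split}
\sum_jP_s(A^j)=P_s(A)+\sum_{i\ne j}L_k(A^i,A^j),\qquad
V_g(A)=\sum_jV_g(A^j)+\sum_{i\ne j}L_g(A^i,A^j).
\end{equation}

We use compactness in the following standard form.
\begin{itemize}
\item[(C)] If the sets $E_n$ lie in a fixed set $F$ of finite measure and $\sup_nP_s(E_n)<\infty$, then a subsequence converges in $L^1$ to some $E\subset F$. Along it, $P_s(E)\le\liminf P_s(E_n)$ and $V_g(E)\le\liminf V_g(E_n)$.
\end{itemize}
Indeed, $W^{s,1}(B_R)$ embeds compactly in $L^1(B_R)$ for each $R$ \cite[Theorem 7.1]{DPV}, so a diagonal subsequence of $\chi_{E_n}$ converges almost everywhere. Dominated convergence and Fatou's lemma give the rest.

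The first lemma says that losing volume does not pay if each lost unit costs $\Lambda$.

\begin{lemma}[Penalization]\label{lem:pen}
Assume \textup{(g1)}. If $|E|\le m$, then
\[
\cE(E)+\Lambda(m-|E|)\ge e+(m-|E|).
\]
\end{lemma}

\begin{proof}
For $\lambda\ge1$ we have $P_s(\lambda E)=\lambda^{N-s}P_s(E)$ and, by (g1), $V_g(\lambda E)\le\lambda^{2N}V_g(E)$. Let $t:=|E|/m$. If $t>0$, the choice $\lambda^N=1/t$ yields $e\le\cE(\lambda E)\le t^{-2}\cE(E)$. Hence, also when $t=0$,
\[
\cE(E)\ge t^2e\ge e-2e(1-t)=e-(\Lambda-1)(m-|E|).\qedhere
\]
\end{proof}

The second lemma says that, at this price, one can always discard enough to be left with a few bounded pieces.

\begin{lemma}[Trimming]\label{lem:trim}
There is $\theta=\theta(N,s,\Lambda)>0$ with the following property. Every set $F$ of finite volume and finite energy contains a set $E$ that is covered by at most $|F|/\theta$ balls of radius $2$ and satisfies
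\begin{equation}\label{trim}
\cE(E)+\Lambda|F\setminus E|\le\cE(F).
\end{equation}
\end{lemma}

\begin{proof}
By (C), the functional $P_s(E)+\Lambda|F\setminus E|$ has a minimizer $E$ among the subsets of $F$. Comparison with $F$ gives \eqref{trim}, since $V_g(E)\le V_g(F)$. For $A\subset E$, comparison with $E\setminus A$ gives $P_s(E)\le P_s(E\setminus A)+\Lambda|A|$. Adding $P_s(A)$ to both sides and using \eqref{split}, we find
\begin{equation}\label{sub}
P_s(A)\le2L_k(A,E\setminus A)+\Lambda|A| .
\end{equation}
By Lebesgue's density theorem, we may discard a null set and assume that $E$ has density one at each of its points. Let $\sigma:=\int_{B_1^c}k$, so that $\int_{B_\rho^c}k=\sigma\rho^{-s}$, and fix $\eps\in(0,1)$ with
\begin{equation}\label{eps}
\eps^{-s/N}>\frac{2N}{1-s}+\frac\Lambda\sigma .
\end{equation}
We claim that
\begin{equation}\label{density}
|E\cap B_1(x)|>\theta:=\eps|B_1|\qquad\text{for every }x\in E .
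\end{equation}
The claim implies the lemma. Points of $E$ at mutual distance at least $2$ are centers of disjoint unit balls, so there are at most $|F|/\theta$ of them. The balls of radius $2$ around a maximal family of such points cover $E$.

Suppose that \eqref{density} fails, say at $x=0$. The continuous function $t\mapsto|E\cap B_t|/|B_t|$ tends to $1$ as $t\to0$, so there is a \emph{first} radius $r\in(0,1]$ at which it equals $\eps$. Put $A:=E\cap B_r$. Then $|A|=\eps|B_r|$ and $|A\cap B_t|\ge\eps|B_t|$ for $t\le r$. Subtracting,
\begin{equation}\label{annuli}
|A\setminus B_t|\le\eps|B_r\setminus B_t|\qquad\text{for }0\le t\le r .
\end{equation}
If $x\in A$, then $E\setminus A$ lies outside $B_{r-|x|}(x)$. Moreover, the superlevel sets of $(r-|x|)^{-s}$ in $B_r$ are, up to null sets, the annuli in \eqref{annuli}. The layer-cake formula therefore gives
\[
L_k(A,E\setminus A)\le\sigma\int_A\frac{dx}{(r-|x|)^s}
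\le\sigma\eps\int_{B_r}\frac{dx}{(r-|x|)^s}
\le\sigma\eps\,N|B_1|r^{N-1}\frac{r^{1-s}}{1-s}
=\frac{N\sigma}{1-s}\,r^{-s}|A| .
\]
On the other hand, let $\rho:=\eps^{1/N}r$, so that $|B_\rho|=|A|$. For any $x$, the sets $B_\rho(x)\setminus A$ and $A\setminus B_\rho(x)$ have equal measure, and $k(x-\cdot)$ is larger on the first. Thus $\int_{A^c}k(x-y)\,dy\ge\sigma\rho^{-s}$ (this is \cite[Lemma 6.1]{DPV}), and
\[
P_s(A)\ge\sigma\eps^{-s/N}r^{-s}|A| .
\]
We insert both bounds in \eqref{sub} and divide by $\sigma r^{-s}|A|$. The result is $\eps^{-s/N}\le\frac{2N}{1-s}+\frac{\Lambda}{\sigma}r^s$, which contradicts \eqref{eps} because $r\le1$.
\end{proof}

\section{Existence of minimizers for all volumes}\label{sec:exist}

We first pass to the limit in a trimmed minimizing sequence. This step requires no decay of $g$.

\begin{lemma}\label{lem:limit}
Let $(F_n)$ be a minimizing sequence for \eqref{problem}. There are bounded sets $G^1,\dots,G^J$ of total volume $v\le m$ such that
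\begin{equation}\label{limit}
\sum_j\cE(G^j)+\Lambda(m-v)\le e .
\end{equation}
Moreover, along a subsequence, $|G^j\setminus(F_n-y_n^j)|\to0$ for suitable points $y_n^j$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:trim} provides sets $E_n\subset F_n$ covered by balls $B_2(x_n^1),\dots,B_2(x_n^M)$, where $M:=\lceil m/\theta\rceil$. Along a subsequence, each distance $|x_n^i-x_n^l|$ has a limit in $[0,\infty]$. Finiteness of this limit is an equivalence relation on the indices. Keeping one center from each class, we obtain points $y_n^1,\dots,y_n^J$ and a radius $R$, independent of $n$, such that the balls $B_R(y_n^j)$ cover $E_n$ and have mutual distance at least $d_n\to\infty$.

For large $n$ the sets $E_n^j:=E_n\cap B_R(y_n^j)$ partition $E_n$. By \eqref{split} and $g\ge0$, we have $\sum_j\cE(E_n^j)\le\cE(E_n)+m^2d_n^{-N-s}$. Together with \eqref{trim}, this gives
\[
\sum_j\cE(E_n^j)+\Lambda\Big(m-\sum_j|E_n^j|\Big)\le\cE(F_n)+m^2d_n^{-N-s}\longrightarrow e .
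\]
The sets $E_n^j-y_n^j$ lie in $B_R$. By (C), along a further subsequence they converge in $L^1$ to sets $G^j\subset B_R$ satisfying \eqref{limit}. The last assertion holds because $E_n^j\subset F_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)}]
Take a minimizing sequence $(F_n)$ and the sets $G^j$ of Lemma~\ref{lem:limit}. They are bounded, so we may translate them, adjusting the points $y_n^j$, to lie at mutual distance at least $R_0$. Their union $G$ has volume $v$. By Lemma~\ref{lem:pen}, \eqref{split} and \eqref{limit},
\[
e+(m-v)\le\cE(G)+\Lambda(m-v)\le e-\sum_{i\ne j}L_{k-g}(G^i,G^j).
\]
Each term of the sum is non-negative by (g3). Hence $v=m$ and $\cE(G)=e$, so $G$ is a minimizer.

The sum must also vanish. If $\beta<1$, this means that only one set $G^j$ has positive measure. That set is then a minimizer, and $|G^j\Delta(F_n-y_n^j)|=2|G^j\setminus(F_n-y_n^j)|\to0$.
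\end{proof}

\subsection{Regularity of the boundaries}

We use the same general result as \cite{NO}. It combines Theorems 1.1 and 1.2 of Caputo and Guillen \cite{CG} with the classification of planar cones by Savin and Valdinoci \cite{SV}. See \cite[Theorem 3.3]{CN} for the combined statement, and \cite[Section 2]{CG} or \cite[Section 3]{FFMMM} for the H\"older continuity of the normal.

\begin{theorem}[\cite{CG,SV,FFMMM}]\label{thm:reg}
Let $E\subset\R^N$ be bounded, and suppose that for some constant $K$
\begin{equation}\label{almost}
P_s(E)\le P_s(F)+K|E\Delta F|\qquad\text{for every bounded set }F .
\end{equation}
Then, after a modification of $E$ on a null set, $\partial E$ is of class $C^{1,\alpha}$, for some $\alpha\in(0,1)$, outside a closed set of Hausdorff dimension at most $N-3$ \textup{(}empty if $N=2$\textup{)}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(ii)}]
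Let $E$ be a minimizer. Lemma~\ref{lem:trim} gives a bounded set $E'\subset E$ with $\cE(E')+\Lambda(m-|E'|)\le e$, and Lemma~\ref{lem:pen} forces $|E'|=m$. So $E$ is bounded up to a null set.

It remains to check \eqref{almost}. By (g3), $a:=\|g\|_{L^1}$ is finite. Let $F$ be bounded. If $|F|\le m$, then $e\le\cE(F)+\Lambda(m-|F|)$ by Lemma~\ref{lem:pen}. If $|F|>m$, let $\lambda^N:=m/|F|<1$. The function $h(x):=g(\lambda x)-g(x)$ is non-negative by (g1) and has integral $(\lambda^{-N}-1)a$. Hence
\[
V_g(\lambda F)=\lambda^{2N}\big(V_g(F)+L_h(F,F)\big)
\le V_g(F)+\lambda^{2N}(\lambda^{-N}-1)a|F|\le V_g(F)+a(|F|-m).
\]
Since $P_s(\lambda F)\le P_s(F)$, we get $e\le\cE(\lambda F)\le\cE(F)+a(|F|-m)$. In both cases,
\[
\cE(E)\le\cE(F)+(\Lambda+a)|E\Delta F| .
\]
Finally, $V_g(F)-V_g(E)\le2a|F\setminus E|$. Thus \eqref{almost} holds with $K=\Lambda+3a$, and Theorem~\ref{thm:reg} applies.
\end{proof}

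\section{Existence of generalized minimizers for all volumes}\label{sec:gen}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $A^1,\dots,A^J$ be any bounded sets of total volume $v\le m$. Translate them to mutual distance at least $d$. By \eqref{split}, their union has energy at most $\sum_j\cE(A^j)+m^2\sup_{|x|\ge d}g(x)$. We apply Lemma~\ref{lem:pen} to this union and let $d\to\infty$. By (g4),
\begin{equation}\label{family}
\sum_j\cE(A^j)+\Lambda(m-v)\ge e+(m-v).
\end{equation}
For the sets $G^j$ of Lemma~\ref{lem:limit}, comparing \eqref{family} with \eqref{limit} gives $\sum_j|G^j|=m$ and $\sum_j\cE(G^j)=e$.

Now let $(F^i)_{i\ge1}$ have total volume $m$ and finite total energy, and let $E^i\subset F^i$ be given by Lemma~\ref{lem:trim}. Each $E^i$ is bounded, and it is empty when $|F^i|<\theta$. So only finitely many are non-empty, and \eqref{trim} and \eqref{family} yield
\[
\sum_i\cE(F^i)\ge\sum_i\cE(E^i)+\Lambda\Big(m-\sum_i|E^i|\Big)\ge e .
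\]
Therefore the family $G^1,\dots,G^J$, completed by empty sets, attains the infimum. Each $G^j$ is a minimizer for its own volume, since otherwise replacing it would lower the sum.
\end{proof}

\section{Asymptotic behavior for large volumes}\label{sec:large}

We show that the rescaled minimizers form a minimizing sequence for $P_s$ alone, and then apply Theorem~\ref{thm:main} with $g=0$. Two classical facts are needed for sets $F$ with $|F|=|B_1|$. The first is the fractional isoperimetric inequality \cite{FS}: $P_s(F)\ge P_s(B_1)$, with equality only for balls, up to null sets. The second is Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}: if $h\ge0$ is integrable, radial and non-increasing, then $L_h(F,F)\le L_h(B_1,B_1)$. Since $L_h(F,F)+L_h(F,F^c)=|F|\,\|h\|_{L^1}$, this is equivalent to
\begin{equation}\label{riesz}
L_h(F,F^c)\ge L_h(B_1,B_1^c).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
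Let $\delta:=(1-\gamma)/2$. Fix $\eta\in(0,\delta)$ and $T>0$, and put $h:=\min\{k,T\}$. For all large $\lambda$,
\begin{equation}\label{kernel}
k-g_\lambda\ge\delta k+(1-\delta-\eta)h .
\end{equation}
Indeed, by (g5) there is $R$ such that $g_\lambda\le\eta k$ outside $B_{R/\lambda}$, which gives \eqref{kernel} there. Inside $B_{R/\lambda}$ we have $k-g_\lambda\ge2\delta k\ge\delta k+T$ once $\lambda$ is large.

We integrate \eqref{kernel} over $F_n\times F_n^c$ and use \eqref{riesz} and the minimality of $F_n$. For large $n$,
\[
\delta P_s(F_n)+(1-\delta-\eta)L_h(B_1,B_1^c)\le\widehat\cE^{\lambda_n}_{s,g}(F_n)\le\widehat\cE^{\lambda_n}_{s,g}(B_1)\le P_s(B_1).
\]
Letting $n\to\infty$, and then $T\to\infty$ and $\eta\to0$, we obtain $\limsup_nP_s(F_n)\le P_s(B_1)$. Thus $(F_n)$ is a minimizing sequence for \eqref{problem} with $g=0$ and $m=|B_1|$, a problem whose minimizers are the unit balls. By Theorem~\ref{thm:main}\,(i), every subsequence has a further subsequence that converges to $B_1$ in $L^1$ after translations. Hence $\inf_y|(F_n-y)\Delta B_1|\to0$.
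\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BDT} L.~Bronsard, K.~DeMason, I.~Topaloglu, \emph{The liquid drop model with a Yukawa potential: existence of minimizers and sharp stability of the ball}, arXiv:2608.19340.

\bibitem{Bucur} D.~Bucur, \emph{Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian}, Arch. Ration. Mech. Anal. 206 (2012), 1073--1083.

\bibitem{BM} D.~Bucur, D.~Mazzoleni, \emph{A surgery result for the spectrum of the Dirichlet Laplacian}, SIAM J. Math. Anal. 47 (2015), 4451--4466.

\bibitem{CRS} L.~Caffarelli, J.-M.~Roquejoffre, O.~Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem{CT} J.~Candau-Tilh, \emph{A concentration-compactness principle for perturbed isoperimetric problems with general assumptions}, arXiv:2406.16379.

\bibitem{CG} M.~C.~Caputo, N.~Guillen, \emph{Regularity for non-local almost minimal boundaries and applications}, arXiv:1003.2470.

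\bibitem{CN} A.~Cesaroni, M.~Novaga, \emph{Volume constrained minimizers of the fractional perimeter with a potential energy}, Discrete Contin. Dyn. Syst. Ser. S 10 (2017), 715--727.

\bibitem{CDR} X.~Cheng, S.~Daneri, E.~Runa, \emph{On the existence of minimizers for the generalized liquid drop model}, arXiv:2610.40500.

\bibitem{ChG} O.~Chodosh, M.~Gianocca, \emph{No compromise in the liquid drop model}, arXiv:2608.11517.

\bibitem{DNRV} A.~Di~Castro, M.~Novaga, B.~Ruffini, E.~Valdinoci, \emph{Nonlocal quantitative isoperimetric inequalities}, Calc. Var. Partial Differential Equations 54 (2015), 2421--2464.

\bibitem{DPV} E.~Di~Nezza, G.~Palatucci, E.~Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{FFMMM} A.~Figalli, N.~Fusco, F.~Maggi, V.~Millot, M.~Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. 336 (2015), 441--507.

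\bibitem{FL} R.~L.~Frank, E.~H.~Lieb, \emph{A compactness lemma and its application to the existence of minimizers for the liquid drop model}, SIAM J. Math. Anal. 47 (2015), 4436--4450.

\bibitem{FS} R.~L.~Frank, R.~Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008), 3407--3430.

\bibitem{Gamow} G.~Gamow, \emph{Mass defect curve and nuclear constitution}, Proc. Roy. Soc. London Ser. A 126 (1930), 632--644.

\bibitem{KM} H.~Kn\"upfer, C.~B.~Muratov, \emph{On an isoperimetric problem with a competing nonlocal term II: the general case}, Comm. Pure Appl. Math. 67 (2014), 1974--1994.

\bibitem{KMN} H.~Kn\"upfer, C.~B.~Muratov, M.~Novaga, \emph{Low density phases in a uniformly charged liquid}, Comm. Math. Phys. 345 (2016), 141--183.

\bibitem{LL} E.~H.~Lieb, M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

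\bibitem{Lions} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

\bibitem{LO} J.~Lu, F.~Otto, \emph{Nonexistence of a minimizer for Thomas--Fermi--Dirac--von Weizs\"acker model}, Comm. Pure Appl. Math. 67 (2014), 1605--1617.

\bibitem{NO} M.~Novaga, F.~Onoue, \emph{Existence of minimizers for a generalized liquid drop model with fractional perimeter}, Nonlinear Anal. 224 (2022), 113078; arXiv:2112.14505.

\bibitem{NP} M.~Novaga, A.~Pratelli, \emph{Minimisers of a general Riesz-type problem}, Nonlinear Anal. 209 (2021), 112346.

\bibitem{Pegon} M.~Pegon, \emph{Large mass minimizers for isoperimetric problems with integrable nonlocal potentials}, Nonlinear Anal. 211 (2021), 112395.

\bibitem{Rigot} S.~Rigot, \emph{Ensembles quasi-minimaux avec contrainte de volume et rectifiabilit\'e uniforme}, M\'em. Soc. Math. Fr. 82 (2000).

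\bibitem{SV} O.~Savin, E.~Valdinoci, \emph{Regularity of nonlocal minimal cones in dimension 2}, Calc. Var. Partial Differential Equations 48 (2013), 33--39.

\end{thebibliography}

\end{document}
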